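\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\E}{\mathrm E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Y}{\mid Y^{(n)}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title[A capacity criterion for posterior contraction]{A capacity criterion for posterior contraction in linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a linear inverse problem with white noise, we bound the posterior probability of an arbitrary set from above and below by ratios of capacities. These involve only the prior, the true parameter and the smoothness scale, and the prior is arbitrary. The bounds give a necessary and sufficient condition for contraction with exponentially small tails, and they contain and sharpen the general theorems of Gugushvili, van der Vaart and Yan. We also find the exact logarithmic factor for random series priors, and the exact worst-case rate for priors with $p$-exponential tails. The latter shows that ordinary contraction cannot be characterized by the prior and the scale: a Laplace prior can be minimax for a diagonal operator and inconsistent for an arbitrarily small perturbation of it.
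\end{abstract}
\maketitle

\section{Introduction}

Let $A:H\to G$ be a known bounded linear map between separable Hilbert spaces. An unknown $f\in H$ is to be recovered from
\begin{equation}\label{model}
Y^{(n)}=Af+n^{-1/2}\xi,
\end{equation}
where $\xi$ is the isonormal process on $G$. A prior $\Pi$ on $H$ leads to a posterior $\Pi_n(\cdot\Y)$. This \emph{contracts at rate $\eta_n$} at the true parameter $f_0$ if, for large $M$, the posterior probability of
\[
B_{n,M}=\{f:\|f-f_0\|_H>M\eta_n\}
\]
tends to zero in probability.

Rates for Gaussian priors were obtained by Knapik et al.\ (2011) and Agapiou et al.\ (2013), and for non-conjugate priors in the singular basis by Ray (2013). Knapik and Salomond (2018) deduced inverse rates from direct ones through a modulus of continuity. Gugushvili, van der Vaart and Yan (2020), henceforth GVY, assume of the operator only that $\|Af\|\simeq\|f\|_{-\g}$ in a scale of Hilbert spaces. Their main theorem derives a rate from a lower bound on the prior mass, an exponential bound on the prior probability of a poor Galerkin approximation, and a bound on the Galerkin dimension. Later work treats truncated Gaussian priors (Agapiou and Math\'e, 2022; Giordano and Szab\'o, 2026), rescaled Laplace priors (Agapiou and Wang, 2024), and heavy-tailed priors for diagonal operators (Agapiou and Castillo, 2024).

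These works give sufficient conditions. For independent observations, Barron (1988) characterized exponential consistency through the existence of tests; see also Xing and Ranneby (2008). Such a characterization leaves open for which priors the tests exist.

Our first purpose is to settle this for the model \eqref{model}. We attach to the prior a deterministic capacity, and show that it bounds the integrated likelihood over any set from both sides, after a constant change of the noise level. The constants in this change are optimal. A necessary and sufficient condition for exponential contraction follows. It involves no tests, sieves, entropy or approximation spaces, and it does not involve $A$.

The capacity is the quantity that appears in the second moment method for testing lower bounds, after conditioning the prior on an event (Ingster and Suslina, 2003; Perry et al., 2018). The lower bound on the likelihood follows quickly from an inequality of Chen (2023). The main new step is the converse: \emph{small capacity forces small likelihood}. Two-sided capacity estimates of a similar flavour are known for hitting probabilities of Markov chains (Benjamini et al., 1995).

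Our second purpose is to decide whether ordinary contraction, with no requirement on the tails, is also determined by the prior and the scale. It is not, and for $p$-exponential priors we compute exactly how much can be lost.

Section~\ref{setup} defines the capacity and Section~\ref{general} contains the general result. Sections~\ref{series} and~\ref{pexp} treat random series priors and $p$-exponential priors. Section~\ref{disc} comments on extensions and limitations. The applications are proved in Section~\ref{proofs}, and the appendix proves two lemmas.

\begin{nota}
Constants in $\lesssim$, $\gtrsim$, $\simeq$, and the changing constants $c,C>0$, do not depend on $n$. Probabilities and expectations involving $Y^{(n)}$ are taken under $f_0$. Results of GVY are numbered as in the arXiv version.
\end{nota}

\section{Setup}\label{setup}

\subsubsection*{Smoothness scales}
As in GVY, $H=H_0$ belongs to a scale $(H_s)_{s\in\RR}$ of Hilbert spaces, with $H_t$ continuously embedded in $H_s$ for $s<t$. We fix $\g>0$ and write $\cA$ for the class of linear operators $A:H\to G$ such that, for some $0<a\le b<\infty$,
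\begin{equation}\label{smooth}
a\|f\|_{-\g}\le\|Af\|\le b\|f\|_{-\g},\qquad f\in H.
\end{equation}
By the Cameron--Martin formula, $\Pi_n(B\Y)=Z_n(B)/Z_n(H)$, where
\[
Z_n(B)=\int_B\exp\Bigl(\sqrt n\,\xi\bigl(A(f-f_0)\bigr)-\frac n2\|A(f-f_0)\|^2\Bigr)\,d\Pi(f).
\]

\subsubsection*{Capacity}
Let $q$ be a continuous, symmetric, positive semidefinite bilinear form on $H$.

\begin{definition}
The \emph{energy} of a Borel set $S$ and the \emph{capacity} of a Borel set $B$ are
\[
I_q(S)=\int_S\int_S e^{q(f-f_0,\,g-f_0)}\,d\Pi(f)\,d\Pi(g),\qquad
\Cp_q(B)=\sup_{S\subset B}\frac{\Pi(S)^3}{I_q(S)},
\]
with $0/0=0$. We write $\Cp_t$ if $q=t\ip\cdot\cdot_{-\g}$, and $\Cp^A_t$ if $q=t\ip{A\cdot}{A\cdot}$.
\end{definition}

The ratio is the prior mass of $S$ divided by the mean exponential overlap of two independent draws from $S$. Thus a set has large capacity if it has a part of large prior mass on which typical overlaps are small. By monotone convergence the supremum may be restricted to bounded $S$.

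\begin{lemma}\label{cap}
Write $|f|_q^2=q(f,f)$.
\begin{enumerate}
\item[(i)] $\sqrt{\Cp_q}$ is increasing and countably subadditive. If $q'-q$ is positive semidefinite, then $\Cp_{q'}\le\Cp_q$. In particular $\Cp_q\le\Pi$, and \eqref{smooth} gives $\Cp_{b^2t}\le\Cp_t^A\le\Cp_{a^2t}$.
\item[(ii)] $\Cp_q(H)\ge e^{-r^2}\,\Pi(f:|f-f_0|_q\le r)$.
\item[(iii)] If $|f-f_0|_q\ge r$ on $B$, and $B$ has $|\cdot|_q$-diameter at most $r_0<r$, then $\Cp_q(B)\le\Pi(B)e^{-(r-r_0)^2}$.
\item[(iv)] If $|f-f_0|_q\ge r$ on $B$, and $q$ has rank at most $j$, then for all $m\in\mathbb N$,
\[
\Cp_q(B)\le\Pi(B)\bigl(2m(j+2m)/r^4\bigr)^m.
\]
\end{enumerate}
\end{lemma}

\section{General Result}\label{general}

The following theorem is nonasymptotic and has no conditions on the prior.

\begin{theorem}\label{main}
Let $\Pi$ be a Borel probability measure on $H$, let $f_0\in H$ and $n>0$, let $A$ be bounded and linear, and let $\Pi(B)>0$.
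\begin{enumerate}
\item[(i)] $\E\,Z_n(B)^{-1}\le\Cp_n^A(B)^{-1}$.
\item[(ii)] For $0<t<1/4$ there is a constant $C_t$, depending on $t$ only, such that
\[
\Pr\bigl(Z_n(B)>\lambda\Cp_{tn}^A(B)\bigr)\le C_t\lambda^{-1/2},\qquad\lambda\ge1.
\]
\item[(iii)] If $A$ satisfies \eqref{smooth}, then for a universal constant $C$,
\begin{equation}\label{sandwich}
\frac1C\,\frac{\Cp_{b^2n}(B)}{\Cp_{a^2n/8}(H)}\ \le\ \E\,\Pi_n(B\Y)\ \le\ C\Bigl(\frac{\Cp_{a^2n/8}(B)}{\Cp_{b^2n}(H)}\Bigr)^{1/3}.
\end{equation}
The same holds with $\Cp^A$ in place of $\Cp$ and $a=b=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x_f=\sqrt nA(f-f_0)$, write $Z=Z_n$, and let $I_t$ be the energy with kernel $e^{t\ip{x_f}{x_g}}$.

\emph{Reduction to finite dimension.} In (i) and (ii) we may assume, by monotone convergence, that $x_f$ is bounded on $B$. Project $x_f$ on the first $N$ vectors of an orthonormal basis of $G$, and mark the resulting quantities by $(N)$. Then $Z^{(N)}(B)\to Z(B)$ almost surely, by martingale convergence. By dominated convergence, $I^{(N)}_t(S)\to I_t(S)$ uniformly in $S\subset B$. Both energies are at least $\Pi(S)^2$, by Jensen's inequality. Hence sets of small prior mass do not affect the suprema, and the capacities converge. By Fatou's lemma it suffices to treat $G=\RR^N$, with $\xi$ a standard normal vector.

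Let $\ell_x(z)=e^{\ip zx-\|x\|^2/2}$, so that $Z(S)=\int_S\ell_{x_f}(\xi)\,d\Pi(f)$.

\emph{Proof of (i).} If $S\subset B$ and $\Pi(S)>0$, then $\log Z(S)$ is a convex Lipschitz function of $\xi$. Moreover $\E Z(S)=\Pi(S)$ and $\E Z(S)^2=I_1(S)$. Lemma~\ref{chen} gives
\[
\E Z(B)^{-1}\le\E Z(S)^{-1}\le I_1(S)/\Pi(S)^3.
\]
Take the infimum over $S$.

\emph{Proof of (ii).} Let $\kappa=\Cp^A_{tn}(B)$ and $r=1/(4t)>1$. By Jensen's inequality, every $S\subset B$ of positive mass satisfies
\begin{equation}\label{energy}
I_{1/4}(S)\ge\Pi(S)^2\bigl(I_t(S)/\Pi(S)^2\bigr)^r\ge\Pi(S)^{2+r}\kappa^{-r}.
\end{equation}
We claim that, for $S\subset B$ with $\Pi(S)\le m$ and for $K>0$, there are sets $S'\subset S$ and $D\subset\RR^N$ with
\begin{equation}\label{halve}
\Pi(S')\le\frac m2,\quad\Pr(\xi\notin D)\le\frac1K,\quad
\E\,Z(S\setminus S')1_D(\xi)\le2^{1+r}K\kappa\Bigl(\frac\kappa m\Bigr)^{r-1}.
\end{equation}

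To construct them, consider the integrated likelihood at half the signal strength,
\[
W_S(z)=\int_S\ell_{x_f/2}(z)\,d\Pi(f),\qquad\text{and let}\qquad D=\{z:W_S(z)\le Km\}.
\]
Since $\E W_S(\xi)=\Pi(S)$, Markov's inequality gives the second claim in \eqref{halve}. The function $W_S$ is convex, so $D$ is convex. By the theorem of Pr\'ekopa (1973) that marginals of log-concave functions are log-concave, the function
\[
h(x)=\Pr(x+\xi\in D)=\E\,\ell_x(\xi)1_D(\xi)
\]
is log-concave. Set $u=2^{1+r}K(\kappa/m)^r$ and $S'=\{f\in S:h(x_f)>u\}$. The left side of the third claim equals $\int_{S\setminus S'}h(x_f)\,d\Pi(f)\le um$, as required.

For the first claim we use the identity $\ell_{x/2}\,\ell_{y/2}=e^{\ip xy/4}\,\ell_{(x+y)/2}$. By log-concavity $h((x_f+x_g)/2)>u$ for $f,g\in S'$. As $W_{S'}\le Km$ on $D$,
\begin{align*}
Km\,\Pi(S')\ge\E\,W_{S'}(\xi)^21_D(\xi)
&=\int_{S'}\int_{S'}e^{\ip{x_f}{x_g}/4}\,h\Bigl(\frac{x_f+x_g}2\Bigr)\,d\Pi(f)\,d\Pi(g)\\
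&\ge u\,I_{1/4}(S').
\end{align*}
With \eqref{energy} this gives $\Pi(S')^{1+r}\le Km\kappa^r/u=(m/2)^{1+r}$. The claim is proved.

Choose $i_0\in\mathbb N$ with $2^{i_0}\kappa\ge1$, and put $S_{i_0}=B$. For $i=i_0,\dots,1$, apply \eqref{halve} to $S_i$, with $m=2^i\kappa$ and $K=\sqrt\lambda\,2^{i(r-1)/2}$. Call the resulting sets $S_{i-1}$ and $D_i$. Then $\E Z(S_0)=\Pi(S_0)\le\kappa$. For $D^*=\bigcap_iD_i$ and $c_r=\sum_{i\ge1}2^{-i(r-1)/2}$, summation gives
\[
\Pr(\xi\notin D^*)\le c_r\lambda^{-1/2},\qquad
\E\,Z(B)1_{D^*}(\xi)\le\kappa\bigl(1+2^{1+r}c_r\sqrt\lambda\bigr).
\]
Markov's inequality now yields (ii).

\emph{Proof of (iii).} Let $\underline\rho$ and $\overline\rho$ be the ratios of capacities on the left and right of \eqref{sandwich}. Apply (i) with Markov's inequality at level $\lambda^{1/3}$, and (ii) with $t=1/8$ at level $\lambda^{2/3}$, to both $B$ and $H$. By Lemma~\ref{cap}(i),
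\[
\Pr\bigl(\underline\rho/\lambda\le\Pi_n(B\Y)\le\lambda\overline\rho\bigr)\ge1-C\lambda^{-1/3},\qquad\lambda>0.
\]
A large fixed $\lambda$ gives the lower bound, and integration of the upper tail gives the upper bound.
\end{proof}

\begin{remark}
The constants multiplying $n$ in (i) and (ii) are optimal. Point masses give equality in (i). For (ii), let $A\in\cA$ and let $\Pi$ be uniform on $N$ points for which the $x_f$ are orthogonal and of length $2\sqrt{2\log N}$, as in the random energy model. The diagonal terms of the energy show that $\Cp^A_{tn}(H)\le N^{1-8t}$. The largest term of $Z_n(H)$ is $N^{-1+o_P(1)}$. Hence (ii) fails for every $t>1/4$.
\end{remark}

Call a positive sequence $u_n$ \emph{moderate} if $u_m\simeq u_n$ uniformly in $n\le m\le2n$.

\begin{theorem}\label{equiv}
Fix $\Pi$ and $f_0$, and let $\eta_n$ and $k_n\ge1$ be moderate sequences with
\begin{equation}\label{speed}
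\log\bigl(\Cp_n(H)/\Cp_{2n}(H)\bigr)\lesssim k_n.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $A\in\cA$ and every $L$ there is $M$ such that $\E\,\Pi_n(B_{n,M}\Y)\le e^{-Lk_n}$ for all large $n$.
\item[(b)] The same holds for every $A\in\cA$.
\item[(c)] For every $L$ there is $M$ such that $\Cp_n(B_{n,M})\le e^{-Lk_n}\Cp_n(H)$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $A\in\cA$ and an integer $l\ge\max(b^2,8/a^2)$. Let $m=\lfloor n/l\rfloor$ and $ln\le n'\le2ln$. The sequences $\eta$ and $k$ have comparable values at $m$, $n$ and $n'$. A bounded number of applications of \eqref{speed} gives $\Cp_{n'}(H)\ge e^{-Ck_n}\Cp_m(H)$. Put $R_n(M)=\Cp_n(B_{n,M})/\Cp_n(H)$. Since $\Cp_t$ decreases in $t$, \eqref{sandwich} gives, with $C$ independent of $M$,
\[
e^{-Ck_n}R_{n'}(CM)\le\E\,\Pi_n(B_{n,M}\Y)\le e^{Ck_n}R_m(M/C)^{1/3}.
\]
The left inequality shows that (a) implies (c), and the right one that (c) implies (b). Clearly (b) implies (a).
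\end{proof}

Condition \eqref{speed} only fixes the speed of the tails. By Lemma~\ref{cap}(ii) it holds with $k_n=n\e_n^2$ under the usual prior mass condition $\Pi(\|f-f_0\|_{-\g}\le\e_n)\ge e^{-n\e_n^2}$. If it holds with $k_n=1$, then the theorem characterizes ordinary contraction, with $M=M_n\to\infty$ arbitrarily slowly. The proof applies to any measurable loss in place of $\|f-f_0\|_0$.

We next recover and sharpen the general theorems of GVY. Adopt their approximation assumption, with spaces $V_j$ of dimension less than $j$ and approximation numbers $\delta(j,s)$, valid for a range of $s$ that includes $\beta$ and $\g$. Let $Q_j$ be the orthogonal projection on $AV_j$. The Galerkin solution $f^{(j)}\in V_j$ is defined by $Af^{(j)}=Q_jAf$. For $A\in\cA$, Lemmas~A.1 and~A.2 of GVY state that
\begin{equation}\label{gal}
\|Ag\|\gtrsim\delta(j,\g)\|g\|_0\quad(g\in V_j),\qquad\|f^{(j)}-f\|_0\lesssim\delta(j,\beta)\|f\|_\beta.
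\end{equation}

\begin{cor}\label{galerkin}
Let $A\in\cA$, $f_0\in H_\beta$ and $k_n=n\e_n^2\to\infty$. For arbitrary $j_n\in\mathbb N$, let
\[
\eta_n\ge\delta(j_n,\beta),\qquad\eta_n\ge\Bigl(1+\frac{j_n}{k_n}\Bigr)^{1/4}\frac{\e_n}{\delta(j_n,\g)}.
\]
Suppose that the prior, which may depend on $n$, satisfies $\Pi(\|Af-Af_0\|\le\e_n)\ge e^{-k_n}$ and, for some $M_0$,
\begin{equation}\label{bad}
\Pi\bigl(f\in B_{n,M_0}:\|f^{(j_n)}-f\|_0>\tfrac12\|f-f_0\|_0\bigr)\lesssim e^{-3k_n}.
\end{equation}
Then $\E\,\Pi_n(B_{n,M}\Y)\lesssim e^{-k_n/3}$ for large $M$.
\end{cor}

\begin{proof}
Drop the index $n$ from $j$ and $k$. Let $M$ be large, and let $f\in B_{n,M}$ lie outside the set in \eqref{bad}. By \eqref{gal}, $\|f^{(j)}-f_0^{(j)}\|_0\ge M\eta_n/4$, and hence
\[
n^2\|Q_jA(f-f_0)\|^4\gtrsim M^4k(k+j).
\]
Apply Lemma~\ref{cap}(i) and (iv), with $q=tn\ip{Q_jA\cdot}{Q_jA\cdot}$ and $m=\lceil k\rceil$. These $f$ form a set of $\Cp^A_{tn}$-capacity at most $(Ct^{-2}M^{-4})^m$. By subadditivity, for every $t>0$ there is $M$ with
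\begin{equation}\label{allt}
\Cp^A_{tn}(B_{n,M})\lesssim e^{-3k_n}.
\end{equation}
Also $\Cp_n^A(H)\ge e^{-2k_n}$, by Lemma~\ref{cap}(ii). Take $t=1/8$ and use Theorem~\ref{main}(iii).
\end{proof}

Theorem~3.1 of GVY requires $j_n\lesssim k_n$ and $\Pi(\|f^{(j_n)}-f\|_0>\eta_n)\le e^{-4k_n}$. The latter gives \eqref{bad} with $M_0=2$. Their two conditions on mixtures in Theorem~3.3 give \eqref{bad} with $M_0=2C$, for their constant $C$. So both theorems are special cases, and the restriction on $j_n$ can be dropped. The power $1/4$ is the one familiar from signal detection; a covering argument would give $1/2$.

For a fixed prior, with $\eta_n$ and $k_n$ powers of $n$, the hypotheses of GVY already imply (a)--(c) of Theorem~\ref{equiv}. To see this, use \eqref{allt} at sample size $ln$, with $t=1/(lb^2)$ and $l$ large.

\section{Random Series Priors}\label{series}

Let $(\phi_i)$ be an orthonormal basis of $H$. From now on $V_j$ is the span of $(\phi_i)_{i\le j}$ and $P_j$ is the projection on $V_j$. We assume that, for some $d>0$,
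\begin{equation}\label{JB}
\|f\|_{-\g}\lesssim j^{-\g/d}\|f\|_0\quad(f\perp V_j),\qquad
\|f\|_0\lesssim j^{\g/d}\|f\|_{-\g}\quad(f\in V_j).
\end{equation}
Let $\cF_\beta$ be the set of $f$ with $\|f-P_jf\|_0\lesssim j^{-\beta/d}$. In the setting of Section~4 of GVY, \eqref{JB} holds by their Lemma~A.1, and $H_\beta\subset\cF_\beta$.

Consider the prior $f=\sum_{i\le N}\sigma_i\zeta_i\phi_i$, where $N,\zeta_1,\zeta_2,\dots$ are independent and each $\zeta_i$ has density $\pi$. Assume that, for positive constants $c_1,\dots,c_4,w,\beta_0$,
\begin{gather*}
e^{-c_1m\log(m+1)}\lesssim\Pr(N=m)\lesssim e^{-c_2m},\qquad\pi(x)\gtrsim e^{-c_3|x|^w},\\
i^{-\beta_0/d}(\log(i+1))^{-1/w}\lesssim\sigma_i\lesssim i^{c_4}.
\end{gather*}

\begin{theorem}[Exact logarithmic factor]\label{log}
Assume also that $\int\pi^r<\infty$ for some $r>1$. For $A\in\cA$ and $f_0\in\cF_\beta$ with $\beta\ge\beta_0$, the posterior contracts at rate
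\[
\eta_n=(\log n/n)^{\beta/(2\beta+2\g+d)}.
\]
If $\|f_0-P_jf_0\|_0\simeq j^{-\beta/d}$, then $\E\,\Pi_n(\|f-f_0\|_0\le c\eta_n\Y)\to0$ for some $c>0$.
\end{theorem}

GVY do not need the integrability condition, which holds for every bounded density, but obtain the larger logarithmic power $(\beta+\g)(1+2\g/d)/(2\beta+2\g+d)$. For the direct problem, compare Arbel et al.\ (2013).

Randomizing the decay of the coefficients removes the logarithm.

\begin{theorem}[Exact adaptation]\label{adapt}
Let the prior be the law of $\sum_{i\le N}i^{-\tau}\zeta_i\phi_i$, with $N$ geometric, $\tau$ exponential and the $\zeta_i$ standard normal, all independent. For every $\beta>0$, $f_0\in\cF_\beta$ and $A\in\cA$, the posterior contracts at the minimax rate $n^{-\beta/(2\beta+2\g+d)}$.
\end{theorem}

This prior depends on none of $n$, $\beta$, $\g$ and $A$. The Gaussian mixtures of GVY attain this rate only on a bounded range of $\beta$. Rates free of logarithms were obtained with other priors by Gao and Zhou (2016) for direct problems, and by Johannes et al.\ (2015) for diagonal operators. The new ingredient here is only a prior mass estimate, which could also be combined with the theorem of GVY.

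\section{Priors with $p$-Exponential Tails}\label{pexp}

Take the sequence scale $\|f\|_s^2=\sum_ii^{2s/d}f_i^2$, where $f=\sum_if_i\phi_i$. Let the prior be the law of $\sum_ii^{-\alpha/d}\zeta_i\phi_i$, where the $\zeta_i$ are independent with density proportional to $e^{-|x|^p}$, for some $0<p\le2$. For $0<\beta\le\alpha-d/2$, put
\[
\Delta=2\beta+2\g+d+p\Bigl(\alpha-\frac d2-\beta\Bigr),\qquad
\theta=\frac{d\g}{\alpha+\g}\Bigl(\frac1p-\frac12\Bigr).
\]

\begin{theorem}[Exact worst-case rate]\label{worst}
Let $\eta_n=n^{-(\beta-\theta)/\Delta}$.
\begin{enumerate}
\item[(a)] For all $A\in\cA$ and $f_0\in\cF_\beta$, we have $\E\,\Pi_n(B_{n,M}\Y)\to0$ for large $M$.
\item[(b)] If $\|Af\|=\|f\|_{-\g}$ for all $f$, and $f_0\in\cF_\beta$, then the posterior contracts at rate $M_nn^{-\beta/\Delta}$ for every $M_n\to\infty$.
\item[(c)] Let $p<2$ and $0<\delta<1$. There are an operator satisfying \eqref{smooth} with $a=1-\delta$ and $b=1+\delta$, an $f_0\in\cF_\beta$ and $c>0$ such that, along a subsequence,
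\[
\E\,\Pi_n\bigl(\|f-f_0\|_0\le c\eta_n\Y\bigr)\to0.
\]
\end{enumerate}
\end{theorem}

For $p=2$, part (a) is the Gaussian rate of GVY. Part (b) is the analogue of the direct rates of Agapiou et al.\ (2021, 2026); see also Dolera et al.\ (2024). The main point is (c), which shows that the loss $\theta$ is real.

For $\alpha=\beta+d/2$ the prior is minimax for the diagonal operator, whatever the value of $p$. Among these priors, only the Gaussian one remains minimax throughout $\cA$. If $\theta\ge\beta$, the posterior in (c) is inconsistent. This happens, for example, for the Laplace prior with $d=\g=2$, $\beta=1/2$ and $\alpha=3/2$. Consequently (a) and (b) of Theorem~\ref{equiv} are no longer equivalent if the tail bound is replaced by convergence to zero.

\section{Discussion and Comments}\label{disc}

\subsubsection*{Other models}
The proof of Theorem~\ref{main}(i)--(ii) uses only the vectors $x_f$. It therefore applies to every measurable nonlinear forward map, with $x_f=\sqrt n(A(f)-A(f_0))$, and to Gaussian regression with fixed design. Linearity is needed to compare $\Cp^A$ with $\Cp$.

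\subsubsection*{Limitations}
Theorem~\ref{equiv} characterizes contraction at the speed $k_n$. By Theorem~\ref{worst}, no condition on $\Pi$, $f_0$ and the scale can characterize ordinary contraction for a given operator in general. We do not have a general formula for the worst ordinary rate over $\cA$. The lower bound in Theorem~\ref{worst} does not cover $\beta>\alpha-d/2$, and we have not settled the endpoint $t=1/4$ in Theorem~\ref{main}(ii).

\section{Proofs}\label{proofs}

Dividing $\alpha,\beta,\beta_0,\g$ by $d$, we may take $d=1$. Each proof uses a number $j=j_n\to\infty$, together with $\e=j^{-\beta-\g}$ and $k=n\e^2\gtrsim j$. Each starts by showing that
\begin{equation}\label{mass}
\Pi\bigl(\|f-f_0\|_{-\g}\le C_0\e\bigr)\ge e^{-C_0k}
\end{equation}
for some $C_0$ and all large $n$. Let $L_0=b^2C_0^2+C_0+1$. Call sets \emph{negligible} if their $\Cp_{a^2n/8}$-capacity is at most $e^{-L_0k}$; it suffices that their prior mass satisfies this bound. By \eqref{mass}, Lemma~\ref{cap}(ii) and \eqref{sandwich}, the posterior probability of negligible sets tends to zero.

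\subsection{Proofs of Theorems~\ref{log} and~\ref{adapt}}
We begin with a step common to both theorems. Assume \eqref{mass}. For large $L$ and $J=\lceil Lk\rceil$, the set $\{N>J\}$ is negligible. For large $M$, so is $\{f\in V_J:\|f-f_0\|_{-\g}>M\e\}$. Indeed, let $Q$ be the orthogonal projection in $H_{-\g}$ on the span of $V_J$ and $f_0$. Apply Lemma~\ref{cap}(i) and (iv), with $q=(a^2n/8)\ip{Q\cdot}{Q\cdot}_{-\g}$ and $m=\lceil k\rceil$, to obtain the bound $(CL/M^4)^m$. The posterior therefore concentrates on
\begin{equation}\label{conc}
\{N\le J,\ \|f-f_0\|_{-\g}\le M\e\}.
\end{equation}
If $f$ is in this set and in $V_m$, where $m\ge j$, then \eqref{JB} gives
\begin{equation}\label{invert}
\|f-f_0\|_0\lesssim m^\g\bigl(M\e+\|f_0-P_mf_0\|_{-\g}\bigr)+m^{-\beta}\lesssim m^\g\e.
\end{equation}

\emph{Theorem~\ref{log}.} Take $j=\lceil(n/\log n)^{1/(2\beta+2\g+1)}\rceil$, so that $k\simeq j\log j$. Suppose that $N=j$ and $|f_i-f_{0,i}|\le\e/j$ for all $i\le j$. Then $\|f-f_0\|_{-\g}\lesssim\e$. Each constraint confines $\zeta_i$ to an interval of length between $j^{-C}$ and $C$. Since $|f_{0,i}|\lesssim i^{-\beta}$, the centre of this interval is $O((\log j)^{1/w})$. So each constraint has probability at least $j^{-C}$, and \eqref{mass} follows.

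Now let $j\le m\le J$. By \eqref{invert}, the part of \eqref{conc} with $N=m$ lies in a ball in $V_m$ of radius $\rho\lesssim j^{-\beta}(\log j)^\g$. Also $\sigma_i^{-1}\lesssim j^\beta(\log j)^C$ for $i\le m$. In the coordinates $\zeta_1,\dots,\zeta_m$, this ball has volume at most
\[
\bigl(C\rho/\sqrt m\bigr)^m\prod_{i\le m}\sigma_i^{-1}\le\bigl(C(\log j)^C/\sqrt j\bigr)^m\le j^{-m/4}.
\]
By H\"older's inequality, its probability given $N=m$ is at most $\|\pi\|_r^m\,j^{-m(1-1/r)/4}\le j^{-cm}$. Hence, for a large integer $L'$, the part of \eqref{conc} with $N>L'j$ is negligible. On the remaining part, \eqref{invert} gives
\[
\|f_0-P_{L'j}f_0\|_0\le\|f-f_0\|_0\lesssim j^{-\beta}.
\]
This proves both assertions.

\emph{Theorem~\ref{adapt}.} Take $j=\lceil n^{1/(2\beta+2\g+1)}\rceil$, so that $k\simeq j$. The event that $N=j$ and $0\le\beta+\frac12-\tau\le1/\log j$ has probability at least $e^{-Cj}$. On this event, require that $|f_i-f_{0,i}|\le i^\g\e/\sqrt j$ for all $i\le j$. Applying \eqref{JB} to dyadic blocks of coordinates gives
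\[
\|f-f_0\|_{-\g}\lesssim\e+\sum_{l:2^l\le j}2^{l/2}\e/\sqrt j\lesssim\e.
\]
The $i$th constraint confines $\zeta_i$ to an interval with centre $i^\tau f_{0,i}$ and half-length between $e^{-1}(i/j)^{\beta+\g+1/2}$ and $1$. Together the constraints have probability at least
\[
\exp\Bigl(-Cj-C\sum_{i\le j}\log(j/i)-\sum_{i\le j}i^{2\beta+1}f_{0,i}^2\Bigr)\ge e^{-Cj},
\]
where the last sum is bounded over dyadic blocks, using $f_0\in\cF_\beta$. Thus \eqref{mass} holds. Apply \eqref{invert} with $m=J\simeq j$.\qed

\subsection{Proof of Theorem~\ref{worst}}
Put $x_i=i^{-\g}f_i$, and define $x_0$ likewise. The $\ell^2$-norm of $x$ is $|x|=\|f\|_{-\g}$, and under the prior $x_i=i^{-s}\zeta_i$, with $s=\alpha+\g$. Let
\[
\nu=1+p(\alpha-\tfrac12-\beta)\ge1,\qquad j=n^{1/\Delta},\qquad K=j^{1+(1/p-1/2)/s}.
\]
Then $K\ge j$ and
\begin{equation}\label{ids}
k=j^\nu=(\e K^s)^p,\qquad\eta_n=K^\g\e.
\end{equation}
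We use repeatedly that $\sum_{i\le j}\log(j/i)\le j$, and that $\sum_{i>j}\exp(-c(i/j)^{c'})\lesssim j$ for $c,c'>0$.

\emph{Prior mass.} Let $h_i=(i/j)^s$ for $i\le j$, and $h_i=(i/j)^\g$ for $i>j$. Then $\sum_ih_i^2i^{-2s}\lesssim j^{1-2s}\le\e^2$. Require that $|\zeta_i-i^sx_{0,i}|\le h_i$ for $i\le j$, and that $|\zeta_i|\le h_i$ for $i>j$. Multiplying the probabilities gives
\begin{equation}\label{box}
\Pi\bigl(|x-P_jx_0|\le C\e\bigr)\ge\exp\Bigl(-Cj-2\sum_{i\le j}|i^sx_{0,i}|^p\Bigr),
\end{equation}
with $C$ independent of $f_0$. For $f_0\in\cF_\beta$, H\"older's inequality on dyadic blocks bounds the sum by a multiple of $j^\nu$. Also $|x_0-P_jx_0|\lesssim\e$. So \eqref{mass} holds.

\emph{The direct problem.} We use a square root summation, in the manner of Walker (2004). For each finitely supported integer sequence $(m_i)$, consider the cell on which $|\zeta_i/h_i-m_i|\le1/2$ for all $i$. These countably many cells have diameter at most $C\e$. By the Borel--Cantelli lemma they carry all the prior mass. The sum $\sum_{m\in\mathbb Z}\Pr(|\zeta_1/h-m|\le1/2)^{1/2}$ is at most $Ch^{-1/2}$ for $h\le1$, and at most $1+Ce^{-ch^p}$ for $h>1$. Hence the square roots of the prior masses of the cells add up to at most $e^{Cj}$. By Lemma~\ref{cap}(i) and (iii), for $M>C$,
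\[
\Cp_t\bigl(|x-x_0|>M\e\bigr)\le\exp\bigl(Cj-t(M-C)^2\e^2\bigr).
\]
So $E_0=\{|x-x_0|>M\e\}$ is negligible, for an $M$ that depends on $f_0$ and $A$ only through $C_0$, $a$ and $b$.

\emph{Part (a).} Let $t_i=(i/j)^{(\alpha-1/2)/2}$ and $T=\sum_{i>j}|\zeta_i|^p1\{|\zeta_i|>t_i\}$. Then
\[
\E e^{T/2}\le\prod_{i>j}\bigl(1+Ce^{-t_i^p/4}\bigr)\le e^{Cj},
\]
so $\{T>Lk\}$ is negligible for large $L$. The $\ell^p$-norm dominates the $\ell^2$-norm. Hence, if $T\le Lk$, then by \eqref{ids}
\[
\|f-P_Kf\|_0\le\Bigl(\sum_{i>j}i^{-2\alpha}t_i^2\Bigr)^{1/2}+K^{-\alpha}T^{1/p}\lesssim j^{-\beta}+\eta_n\lesssim\eta_n.
\]
Outside $E_0$ we have $\|P_K(f-f_0)\|_0\le K^\g M\e=M\eta_n$. Finally, $\|f_0-P_Kf_0\|_0\lesssim\eta_n$.

\emph{Part (b).} Outside $E_0$ we have $\|P_j(f-f_0)\|_0\le Mj^{-\beta}$. The posterior is a product measure, so we can treat each $i>j$ separately. Write $z=\sqrt nx_i$ and $z_0=\sqrt nx_{0,i}$. We observe $y\sim N(z_0,1)$. The prior $\mu$ of $z$ is the law of $\sigma\zeta_i$, where $\sigma=\sqrt ni^{-s}\le1$ because $\Delta\le2s$. By symmetry,
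\[
\int\ell_z(y)\,d\mu(z)\ge\E e^{-\zeta_1^2/2}>0.
\]
So the posterior moments satisfy $m_r(y)\lesssim\int z^r\ell_z(y)\,d\mu(z)$ for $r=2,4$.

If $|z_0|\le1$, then the Cauchy--Schwarz inequality gives, with $\E_0$ the expectation for $y\sim N(0,1)$,
\[
\E\,m_2(y)\le e^{z_0^2/2}\bigl(\E_0m_4(y)\bigr)^{1/2}\lesssim\sigma^2.
\]
If $|z_0|>1$, use that $\ell_z(y)\le e^{-z^2/4}$ for $|z|>4|y|$. This gives $m_2(y)\le16y^2+C$, and hence $\E\,m_2(y)\lesssim z_0^2$. In both cases the expected posterior mean of $f_i^2$ is at most a multiple of $i^{-2\alpha}+f_{0,i}^2$. The sum over $i>j$ is $O(j^{-2\beta})$, and Markov's inequality finishes the proof.

\emph{Part (c).} We construct an operator under which one coefficient of very high frequency can absorb part of the bias at a lower frequency.

Let $L\ge1$ be large and $\tau>0$ small, to be fixed below. For a sequence $n_l\to\infty$, write $j_l,\e_l,k_l,K_l$ for the corresponding quantities. Let $J_l=\lceil Lj_l\rceil$ and $i_l=\lceil\tau K_l\rceil$. Let $u_l\in\ell^2$ be the unit vector with entries $J_l^{-1/2}$ on the block $\{J_l+1,\dots,2J_l\}$ and zero elsewhere. Identifying $G$ with $\ell^2$, define
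\[
x_0=\sum_l\e_lu_l,\qquad Af=x+\delta\sum_lx_{i_l}u_l.
\]
Since $p<2$, we have $K/j\to\infty$. We can therefore let $n_l$ increase so fast that
\[
2J_l<i_l<j_{l+1},\qquad i_l\le2\tau K_l,\qquad\sum_{l'\ge l}\e_{l'}^2\le4\e_l^2,\qquad\sum_{i\le j_l}|i^sx_{0,i}|^p\le k_l.
\]
The $u_l$ are orthonormal, so \eqref{smooth} holds with $a=1-\delta$ and $b=1+\delta$. The $l$th block of $f_0$ has $\|\cdot\|_0$-norm at most $(2J_l)^\g\e_l\lesssim J_l^{-\beta}$, so $f_0\in\cF_\beta$. By \eqref{box}, the bound \eqref{mass} holds along $n_l$ with $C_0$ independent of $L$ and $\tau$. The constants $L_0$ and $M$ are therefore independent of $L$ and $\tau$ as well.

Drop the index $l$, write $i_*=i_l$, and put $v=\delta\e/12$. Consider
\[
E_1=\{|x-x_0|\le M\e,\ \ip xu\ge\e/2\},\qquad
E_2=\{\ip xu<\e/2,\ |x_{i_*}|\le v\}.
\]
On $E_1$, the entries of $x$ in the block have $\ell^1$-norm at least $\e\sqrt J/2$ and $\ell^2$-norm at most $(M+1)\e$. By the Cauchy--Schwarz inequality, at least $J/(4M+4)^2$ of them have absolute value at least $\e/(4\sqrt J)$. Thus, with $c_M>0$ independent of $L$,
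\[
\sum_{J<i\le2J}|\zeta_i|^p\ge c_MJ\bigl(\e J^{s-1/2}\bigr)^p\ge c_ML^{p(\beta+\g)}J^\nu.
\]
Since $\E e^{|\zeta_1|^p/2}=2^{1/p}$, Markov's inequality gives $\Pi(E_1)\le e^{-J^\nu}\le e^{-Lk}$ for large $L$. Fix such an $L\ge L_0$. Then $E_1$ is negligible.

For $x\in E_2$, increase $x_{i_*}$ by $v$. This adds $vw$ to $Af$, where $w=e_{i_*}+\delta u$ and $e_{i_*}$ is the coordinate vector. We have $\|w\|^2\le2$ and
\[
\ip{A(f-f_0)}w=(1+\delta^2)x_{i_*}+\delta\bigl(\ip xu-\e\bigr)\le2v-\delta\e/2=-4v.
\]
So the log likelihood increases by at least $3nv^2+\sqrt n\,v\,\xi(w)$. By \eqref{ids}, the log prior density of the coordinate decreases by at most $(2vi_*^s)^p\le(2\tau)^{sp}k$. Fix $\tau$ so small that this is at most $\delta^2k/144=nv^2$. Comparing $E_2$ with its translate, whose posterior probability is at most one, we obtain
\[
\Pi_n(E_2\Y)\le\exp\bigl(-2nv^2-\sqrt n\,v\,\xi(w)\bigr).
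\]
This tends to zero in probability, as $nv^2\to\infty$.

Outside $E_0\cup E_1\cup E_2$ we have $|x_{i_*}|>v$, whereas $x_{0,i_*}=0$. Therefore
\[
\|f-f_0\|_0>i_*^\g v\ge\tau^\g\delta\,\eta_n/12.\qquad\qed
\]

\appendix
\section{Capacity and Gaussian Convexity}

\begin{proof}[Proof of Lemma~\ref{cap}]
We consider bounded sets $S$ only.

(i) Partition $S\subset\bigcup_iB_i$ into sets $S_i\subset B_i$. Then $\sum_iI_q(S_i)\le I_q(S)$, and H\"older's inequality gives
\[
\Pi(S)\le\sum_i\Cp_q(B_i)^{1/3}I_q(S_i)^{1/3}\le\Bigl(\sum_i\Cp_q(B_i)^{1/2}\Bigr)^{2/3}I_q(S)^{1/3}.
\]
This is subadditivity. By the Schur product theorem, $e^{q'}-e^q=e^q(e^{q'-q}-1)$ is a positive semidefinite kernel, so $I_{q'}(S)\ge I_q(S)$. Finally, the form $q=0$ has capacity $\Pi$.

(ii) On subsets of the ball the kernel is at most $e^{r^2}$.

(iii) Take $f_1\in B$ and $u=(f_1-f_0)/|f_1-f_0|_q$. Then $q(f-f_0,u)\ge r-r_0$ on $B$. The form $q$ dominates $q(\cdot,u)q(\cdot,u)$, so (i) applies.

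(iv) Let $X,X'$ be independent copies of $f-f_0$ under $\Pi(\cdot\mid S)$, viewed in $\RR^j$ with inner product $q$. All moments $\E\ip X{X'}^l=\|\E X^{\otimes l}\|^2$ are nonnegative. We use the classical Welch--Sidelnikov argument. Let $g$ be standard normal in $\RR^j$, and put $T=\E g^{\otimes2m}$ and $c_m=(2m)!/(2^mm!)$. Then
\[
\ip{\E X^{\otimes2m}}T=c_m\E\|X\|^{2m}\ge c_mr^{2m},\qquad
\|T\|^2=c_m\E\|g\|^{2m}\le c_m(j+2m)^m.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{I_q(S)}{\Pi(S)^2}\ge\frac{\E\ip X{X'}^{2m}}{(2m)!}\ge\frac{r^{4m}}{2^mm!\,(j+2m)^m}.
\]
Now use $m!\le m^m$.
\end{proof}

Theorem~1 of Chen (2023) states that $\lambda\mapsto\lambda^{-1}\log\E e^{\lambda F(\xi)}$ is convex on $\RR$ if $F$ is convex and these moments are finite. We need the comparison of $\lambda=-1,1,2$, and include its short proof by Chen's method.

\begin{lemma}\label{chen}
If $F:\RR^N\to\RR$ is convex and Lipschitz, and $\xi$ is standard normal, then $(\E e^{F(\xi)})^3\,\E e^{-F(\xi)}\le\E e^{2F(\xi)}$.
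\end{lemma}

\begin{proof}
Let $W$ be a Brownian motion in $\RR^N$. For an adapted square integrable drift $u$, put $X^u=W_1+\int_0^1u_t\,dt$ and $\mathcal E(u)=\frac12\int_0^1\|u_t\|^2\,dt$. The Bou\'e--Dupuis formula (Chen, 2023, Lemma~1) states that, for Lipschitz $\Psi$,
\[
\log\E e^{\Psi(\xi)}=\sup_u\E\bigl[\Psi(X^u)-\mathcal E(u)\bigr].
\]
Given drifts $u$ and $v$, let $w=(3v-u)/2$. Convexity gives $3F(X^v)-F(X^u)\le2F(X^w)$. Also $3\mathcal E(v)+\mathcal E(u)-\mathcal E(w)=\frac34\mathcal E(u+v)\ge0$. Hence
\[
3\bigl[F(X^v)-\mathcal E(v)\bigr]+\bigl[-F(X^u)-\mathcal E(u)\bigr]\le2F(X^w)-\mathcal E(w).
\]
Take expectations, and then suprema over $u$ and $v$.
\end{proof}

\end{document}
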